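\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb{E}}}
\renewcommand\P{\operatorname{\mathbb{P}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\eps{\varepsilon}
\newcommand\trel{t_{\mathrm{rel}}}

\begin{document}
\title[Rates of escape on finite transitive graphs]
{Rates of escape for random walks\\ on finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a finite transitive graph of degree $d$, simple random walk has mean square displacement at least $t/(2d)$ for all times $t$ up to the relaxation time. This was proved by Lee and Peres, who asked what happens afterwards. We show that, when the degree is unrestricted, subadditivity is the only constraint on the rate of escape. Up to universal constants, every increasing concave function $f\ge0$ with $f(1)=1$ is the rate of escape, for as many steps as we wish, on an arc-transitive graph of arbitrarily large diameter. Likewise, $f(t/d)$ is the rate of escape on a Cayley graph. In particular, the diffusive lower bound can fail long before the walk has travelled a distance comparable to the diameter $D$. This disproves a conjecture of Lee and Peres when it is taken on the diffusive time scale $dD^2$. The conjecture as they stated it, on the shorter time scale $D^2$, remains open.
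\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected vertex-transitive graph of degree $d$, and let $(X_t)$ be simple random walk on $G$. We write $\dist$ for the graph distance. The graph is \emph{arc-transitive} if its automorphisms act transitively on ordered pairs of adjacent vertices. All graphs that we construct are finite and have no loops or multiple edges.

Lee and Peres \cite{LP}, extending an argument of Erschler, proved that $\E\dist(X_0,X_t)^2\ge t/d$ for all $t$ when $G$ is infinite and amenable. For finite $G$ they obtained \cite[Theorem 1.2]{LP}
\begin{equation}\label{lp}
\E\dist(X_0,X_t)^2\ge \frac{t}{2d},\qquad t\le\trel,
\end{equation}
where the relaxation time $\trel$ is the inverse of the spectral gap. They asked how the walk behaves after time $\trel$, and suggested that a linear lower bound might persist until the walk has mixed \cite[Remark 2.4]{LP}. As a step in this direction they conjectured that, for a universal $\eps_0>0$,
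\begin{equation}\label{conj}
\E\dist(X_0,X_t)^2\ge \eps_0\, t/d
\end{equation}
whenever $t\le\eps_0\diam(G)^2$ \cite[Conjecture 2.5]{LP}. They noted that for groups of moderate growth this follows from the work of Diaconis and Saloff-Coste \cite{DSC}. Observe that the diameter itself is no obstacle to \eqref{conj} until $t$ is of order $d\diam(G)^2$.

Say that $f:[1,\infty)\to[1,\infty)$ is a \emph{rate function} if $f(1)=1$, $f(t)$ is nondecreasing and $f(t)/t$ is nonincreasing. Examples are $t^\beta$ for $0\le\beta\le1$, and $1+\log t$.

\begin{remark}\label{R:sub}
On every transitive graph, $F(t):=\max_{u\le t}\E\dist(X_0,X_u)$ is nondecreasing and subadditive, with $F(1)=1$. Hence
\[
f(t):=\min_{u\in\mathbb N}F(u)\max(1,t/u)
\]
is a rate function, and $F/2\le f\le F$ on the positive integers.
\end{remark}

Our aim is to prove the converse. It shows that no diffusive lower bound, and indeed no lower bound tending to infinity, survives after the relaxation time. We begin with the extreme case. Throughout, $D$, $K$ and $T$ are positive integers.

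\begin{theorem}\label{T:flat}
For all $D$, $K$ and $\eps>0$, there is an arc-transitive graph with diameter between $D$ and $24D$ on which
\[
\P\bigl(\dist(X_0,X_t)\le12\text{ for all }t\le K\bigr)\ge1-\eps.
\]
\end{theorem}

\begin{theorem}\label{T:f}
For every rate function $f$ and all $D$, $K$ and $\eps>0$, there is a finite connected arc-transitive graph with diameter at least $D$ on which
\[
\P\bigl(\tfrac14f(t)\le\dist(X_0,X_t)\le384f(t)\text{ for all }1\le t\le K\bigr)\ge1-\eps.
\]
\end{theorem}

Arc-transitivity matters here. Without it, one can slow a walk down trivially, by taking a product with a large complete graph; the factor $1/d$ in \eqref{lp} and \eqref{conj} allows for such examples. For Cayley graphs we therefore measure time in units of $d$ steps.

\begin{theorem}\label{T:Cay}
Let $D$ and $T$ be given.

\textup{(i)} For every $\eps>0$, there is a Cayley graph of a symmetric group, of some degree $d$ and with diameter between $D$ and $49D$, on which
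\[
\P\bigl(\dist(X_0,X_t)\le25\text{ for all }t\le Td\bigr)\ge1-\eps.
\]

\textup{(ii)} For every rate function $f$, there is a Cayley graph of a symmetric group, of some degree $d$ and with diameter at least $D$, on which
\[
\tfrac1{128}f(t/d)\le\E\dist(X_0,X_t)\le1600f(t/d),\qquad d\le t\le Td.
\]
\end{theorem}

\begin{corollary}\label{C:no}
\textup{(i)} Let $\varphi$ be any function tending to infinity. There is no $\eps_0>0$ such that \eqref{conj} holds for all finite Cayley graphs $G$ and all $t\le d\,\varphi(\diam G)$.

\textup{(ii)} There is no function $\psi$ such that, on every finite Cayley graph $G$ of diameter greater than $25$, the expected time to leave the ball of radius $25$ about $X_0$ is at most $d\,\psi(\diam G)$.
\end{corollary}

\begin{remark}\label{R:open}
Corollary \ref{C:no} shows that \eqref{conj} is false on the time scale $d\diam(G)^2$. It does not decide Conjecture 2.5 of \cite{LP} as stated. The degrees of our graphs are much larger than $\diam(G)^2$, and then \eqref{conj} is trivial for $t\le\diam(G)^2$. We also prove nothing about graphs of bounded degree, or about the question in \cite{LP} whether \eqref{conj} holds on all infinite transitive graphs.
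\end{remark}

For infinite groups, the problem of finding the possible rates of escape is attributed to Vershik. Erschler \cite{Er} found the exponents $1-2^{-k}$, and Amir and Vir\'ag \cite{AV} found all exponents in $[3/4,1)$. Brieussel and Zheng \cite{BZ} realized every rate function $f$ for which $f(t)/\sqrt t$ is nondecreasing. Theorem \ref{T:f} is a finite counterpart of their result, in which the barrier at $\sqrt t$ is absent. To build a transitive graph we let many labelled particles move on a non-transitive one. This device was used by Hermon and Kozma \cite{HK}, in the form of the interchange process, to study the sensitivity of mixing times.

All three theorems are deduced from one construction, Theorem \ref{T:A}, which is stated and proved in Section \ref{S:general}. We choose its parameters in Section \ref{S:arc}, and pass to Cayley graphs in Section \ref{S:Cay}. The last section estimates the degrees of the examples.

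\section{A general construction}\label{S:general}

Let $1\le k_1\le k_2\le\dots\le k_N$ be integers. Put $c_0:=0$ and $c_a:=k_1+\dots+k_a$, and define
\[
A(t):=\max\{a\in\{0,\dots,N\}:c_a\le t\}.
\]

\begin{theorem}\label{T:A}
Let $K\le c_N$ and $0<\eps<1$. There is an arc-transitive graph $G$ with $N\le\diam G\le24N$ on which the following holds with probability at least $1-\eps$. For all $1\le t\le K$,
\begin{equation}\label{main}
\max\bigl(1,A(t)\bigr)\le\dist(X_0,X_t)\le96\bigl(A(t)+1\bigr),
\end{equation}
and moreover $\dist(X_0,X_t)\le12$ if $A(t)=0$.
\end{theorem}

\begin{proof}
We first {\bf define the graph}. Let $m:=c_N$, and call $0,\dots,m$ the \emph{levels}. For $1\le a\le N$, \emph{window} $a$ is the set of levels $\{c_{a-1},\dots,c_a\}$; thus consecutive windows share one level. Let $R:=\lceil2NK^2/\eps\rceil$, and define even integers $n_0,\dots,n_m$ recursively by
\begin{equation}\label{n}
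n_0:=2^KR,\qquad n_i:=Rk_a\,n_{c_{a-1}}\,n_{i-1}\quad\text{for }c_{a-1}<i\le c_a.
\end{equation}
Since $n_i\ge2n_{i-1}$, we have
\begin{equation}\label{super}
n_0+\dots+n_{i-1}\le n_i.
\end{equation}

Define a symmetric matrix $Q$, indexed by the levels, by
\begin{align*}
Q(i,i+1)&:=n_i/2,&&0\le i<m,\\
Q(i+1,j)&:=n_i/2,&&\text{$i$ and $j$ in a common window, }j\ge i+3.
\end{align*}
We call the pairs $\{i+1,j\}$ in the second line the \emph{shortcuts} of that window. The remaining off-diagonal entries are $0$, apart from those given by symmetry. The diagonal is chosen so that row $i$ has sum $n_i$.

Both ends of a shortcut of window $a$ lie in $(c_{a-1},c_a]$. A level $l$ in this range belongs to at most $k_a-1$ shortcuts, each of weight at most $n_{l-1}/2$. Hence
\begin{equation}\label{row}
\sum_{j\notin\{l,l+1\}}Q(l,j)\le\frac{k_an_{l-1}}2=\frac{n_l}{2R\,n_{c_{a-1}}}\le\frac{n_l}4,
\qquad c_{a-1}<l\le c_a.
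\end{equation}
Thus $Q(l,l)\ge n_l/4\ge n_{l-1}/2$ for $l\ge1$, while $Q(0,0)=n_0/2$. In particular, $Q$ has non-negative integer entries. Considering the cases $j=i$, $j=i+1$, $j=i+2$ and $j\ge i+3$ in turn, we also see that
\begin{equation}\label{cap}
Q(j,i+1)\ge n_i/2\qquad\text{whenever }c_{a-1}\le i<c_a\text{ and }i\le j\le c_a.
\end{equation}

Let $\Omega$ be a set of $n_0+\dots+n_m$ \emph{particles}. The vertices of $G$ are the maps $x:\Omega\to\{0,\dots,m\}$ that place exactly $n_i$ particles at level $i$, for every $i$. Two vertices $x$ and $y$ are adjacent if
\begin{equation}\label{adj}
\#\{\omega:x(\omega)=i,\ y(\omega)=j\}=Q(i,j)\qquad\text{for all }i,j.
\end{equation}
Since $Q$ is symmetric and not diagonal, this defines an undirected graph without loops. Each $g\in\Sym(\Omega)$ gives an automorphism $x\mapsto x\circ g$. Any two pairs satisfying \eqref{adj} differ by such a relabelling of the particles, so $G$ is arc-transitive.

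Next, we {\bf estimate distances} in $G$. For $1\le a\le N$, let \emph{zone} $a$ be window $a$ with its top level $c_a$ removed, and let zone $N+1$ be $\{m\}$. The zones partition the levels, and each zone is contained in a window. Level $i$ lies in zone $A(i)+1$, so
\[
\rho(x,y):=\max_{\omega\in\Omega}\bigl|A(x(\omega))-A(y(\omega))\bigr|
\]
is the largest change of zone of any particle. We claim that for all vertices $x,y$,
\begin{gather}
\rho(x,y)\le\dist(x,y)\le96\max\bigl(1,\rho(x,y)\bigr),\label{d1}\\
\dist(x,y)\le12\quad\text{if }\rho(x,y)\le1,\label{d2}\\
N\le\diam G\le24N.\label{d3}
\end{gather}
The two lower bounds are immediate: if $Q(i,j)>0$, then $i$ and $j$ lie in a common window, and hence in equal or consecutive zones.

For the upper bounds, fix a vertex $\lambda$. Let $L_i:=\lambda^{-1}(i)$, and let $E_a$ be the union of the $L_i$ over the levels $i$ of zone $a$. By \eqref{super},
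\begin{equation}\label{E}
|E_a|\le|L_{c_a}|\le|E_{a+1}|,\qquad1\le a\le N.
\end{equation}
For $g\in\Sym(\Omega)$ put $|g|:=\dist(\lambda,\lambda\circ g)$. Then $\dist(\lambda\circ h,\lambda\circ gh)=|g|$ for every $h$, and so $|gh|\le|g|+|h|$. Say that $g$ is \emph{$r$-banded} if $\rho(\lambda,\lambda\circ g)\le r$. Any two vertices can be written as $x=\lambda\circ h$ and $y=\lambda\circ gh$, and then $g$ is $\rho(x,y)$-banded. It therefore suffices to bound $|g|$ for banded $g$. We do this in four steps. The last two are versions, for blocks of unequal sizes, of familiar factorizations of banded permutations; see Strang \cite{St} and Panova \cite{Pa}.

\smallskip
\emph{Step 1. If, for each cycle of $g$, the $\lambda$-levels of its particles lie in a single window, then $|g|\le4$.}

Suppose that a cycle contains two particles $\omega,\omega'$ of the same level. Replacing $g$ by $(\omega\,\omega')g$ splits this cycle in two and does not change $\lambda\circ g$. We may thus assume that each cycle meets each level at most once. Call the lowest level of a non-trivial cycle its \emph{base}. If the cycle lies in window $a$, its base $i$ satisfies $c_{a-1}\le i<c_a$. At most $n_i$ cycles have base $i$. Dividing the cycles into two families, we write $g=g_1g_2$, where each factor has at most $n_i/2$ cycles with base $i$, for every $i$.

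There is a neighbour $z$ of $\lambda$ that, for every $i$, places at level $i+1$ all particles in the cycles of $g_1$ with base $i$. Indeed, this asks at most $n_i/2$ particles to move from any given level $j$ to level $i+1$. By \eqref{cap} these demands do not exceed the entries of $Q$, and the other particles can be assigned so as to give equality in \eqref{adj}. Now $z$ is constant on each cycle of $g_1$, so $z\circ g_1=z$. Hence $z$ is also a neighbour of $\lambda\circ g_1$, and $|g_1|\le2$. The same argument applies to $g_2$.

\smallskip
\emph{Step 2. If $g$ is $1$-banded, then $|g|\le12$.}

For $1\le a\le N$, let $U_a:=E_a\cap g^{-1}(E_{a+1})$ and $W_a:=E_{a+1}\cap g^{-1}(E_a)$. These are the particles that $g$ takes out of and into $E_1\cup\dots\cup E_a$, respectively. Thus $|W_a|=|U_a|\le|L_{c_a}|$, by \eqref{E}. Since $L_{c_a}\subseteq E_{a+1}$, there is a permutation $h_1$ that preserves all of $E_1,\dots,E_{N+1}$ and satisfies $h_1(W_a)\subseteq L_{c_a}$ for every $a$.

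The sets $U_1,W_1,\dots,U_N,W_N$ are disjoint. Let $h_2$ be a product of disjoint transpositions that exchanges $h_1(U_a)$ with $h_1(W_a)$ for every $a$, and fixes all other particles. The transpositions used for a given $a$ lie in window $a$. Finally, $h_3:=g(h_2h_1)^{-1}$ preserves every $E_a$. Step 1 applies to each of $h_1$, $h_2$ and $h_3$, so $|g|\le12$.

\smallskip
\emph{Step 3. Partition the zones into intervals of at most $\ell$ consecutive zones, where $\ell\ge2$. If $g$ preserves the union of the $E_a$ over each interval, then $g$ is a product of $2\ell-3$ permutations that are $1$-banded.}

Different intervals can be treated simultaneously, and an interval with one zone needs only one factor. So, after renumbering, consider a permutation $g$ of $E_1\cup\dots\cup E_\ell$. Put on each $\omega$ a token with destination $g(\omega)$. We deliver the tokens in stages $j=1,\dots,\ell-1$.

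In stage $j$ we apply, for $a=\ell-1,\ell-2,\dots,j$ in this order, a permutation $p_{j,a}$ of $E_a\cup E_{a+1}$. It moves into $E_a$ all tokens in $E_a\cup E_{a+1}$ whose destination is in $E_j$. There is room for them, because $|E_j|\le|E_a|$ by \eqref{E}. We choose $p_{j,j}$ to put these tokens on their exact destinations, where later stages leave them. The last permutation $p_{\ell-1,\ell-1}$ does the same for $E_\ell$ as well.

Now schedule $p_{j,a}$ in round $\ell-a+2(j-1)$, which is a number between $1$ and $2\ell-3$. The supports of $p_{j,a}$ and $p_{j',a'}$ are disjoint unless $|a-a'|\le1$. In that case the schedule puts them in different rounds, in their original order. So the product is still $g$. The permutations in one round have disjoint supports, and their product is $1$-banded.

\smallskip
\emph{Step 4. If $g$ is $r$-banded, where $r\ge1$, then $g$ is a product of $8r-6$ permutations that are $1$-banded.}

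Let $F_b:=E_{(b-1)r+1}\cup\dots\cup E_{br}$, where $E_a:=\emptyset$ for $a>N+1$. For each odd $b$, the sets $F_b\cap g^{-1}(F_{b+1})$ and $F_{b+1}\cap g^{-1}(F_b)$ have the same size. Let $h$ be an involution that exchanges them, for all odd $b$, and fixes everything else. Then $h$ preserves $F_1\cup F_2$, $F_3\cup F_4$, \dots. The permutation $gh$ preserves $F_1\cup\dots\cup F_b$ for every odd $b$, and hence preserves $F_1$, $F_2\cup F_3$, \dots. Write $g=(gh)h$, and apply Step 3 with $\ell=2r$ to both factors.

\smallskip
Step 2 gives \eqref{d2}, and Steps 2 and 4 give the upper bound in \eqref{d1}. Steps 2 and 3, with the single interval of all $N+1$ zones, show that $G$ is connected with diameter at most $12(2N-1)$. This proves \eqref{d3}.

It remains to {\bf follow the random walk}. By transitivity we may take $X_0$ uniformly distributed. In one step, the particles at each level $i$ are divided uniformly at random into groups of sizes $Q(i,0),\dots,Q(i,m)$, and the $j$th group moves to level $j$. In particular, given the past, a particle at level $i$ moves to level $j$ with probability $Q(i,j)/n_i$.

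Call a particle \emph{fast} if, in the first $K$ steps, it crosses a shortcut of a window whose index exceeds that of its initial zone. By \eqref{super}, at most $n_{c_{a-1}}$ particles start in the zones below $a$. By \eqref{row}, a given particle crosses a shortcut of window $a$ in a given step with probability at most $1/(2Rn_{c_{a-1}})$. Summing over particles, steps and windows, we get
\begin{equation}\label{fast}
\P(\text{some particle is fast})\le\frac{NK}{2R}.
\end{equation}

Suppose that a particle which is not fast starts in zone $b$, and is in zone $b+r$ at time $t\le K$, where $r\ge1$. Every shortcut that it has crossed has both ends at levels at most $c_b$. It has therefore climbed from level $c_b$ to level $c_{b+r-1}$ one level at a time. Since the $k_a$ are nondecreasing,
\[
t\ge c_{b+r-1}-c_b\ge c_{r-1},
\]
and so $r\le A(t)+1$. Thus, for each $t\le K$, the probability that some particle is more than $A(t)+1$ zones above its initial zone at time $t$ is at most $NK/(2R)$. The same bound holds with ``below'' in place of ``above'', because $(X_0,X_t)$ and $(X_t,X_0)$ have the same distribution. Consequently,
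\begin{equation}\label{up}
\P\bigl(\rho(X_0,X_t)>A(t)+1\text{ for some }t\le K\bigr)\le NK^2/R.
\end{equation}

For the opposite bound, let $Z_t$ be the number of particles $\omega$ with $X_u(\omega)=u$ for all $0\le u\le t$. Thus $Z_0=n_0$. For $t<m$, the particles that move from level $t$ to level $t+1$ form a uniformly random half of those at level $t$. Given $Z_t$, the variable $Z_{t+1}$ is therefore hypergeometric, with mean $Z_t/2$ and variance at most $Z_t/4$. It follows that $\E Z_t=2^{-t}n_0$ and
\[
\Var Z_{t+1}\le\tfrac14\E Z_t+\tfrac14\Var Z_t.
\]
By induction, $\Var Z_t\le\E Z_t$. Since $K\le m$, Chebyshev's inequality gives
\begin{equation}\label{low}
\P(Z_K=0)\le1/\E Z_K=1/R.
\end{equation}
If $Z_K>0$, then $X_t\ne X_0$ and $\rho(X_0,X_t)\ge A(t)$ for all $1\le t\le K$.

The bounds in \eqref{up} and \eqref{low} add up to at most $\eps$. Outside these two events, the conclusions of the theorem follow from \eqref{d1} and \eqref{d2}.
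\end{proof}

\begin{remark}
The shortcuts leading upwards from level $i+1$ have capacity comparable to the whole population of level $i$. A path in $G$ can therefore carry that population across a window in a bounded number of steps. The random walk sends just as many particles along the shortcuts, but it draws them from the far larger population of level $i+1$. Particles that started in lower zones are so rare there that, with high probability, none of them is drawn.
\end{remark}

\section{Arc-transitive graphs: Proof of Theorems \ref{T:flat} and \ref{T:f}}\label{S:arc}

We may assume that $\eps<1$. For Theorem \ref{T:flat}, apply Theorem \ref{T:A} with $N=D$ and $k_1=\dots=k_N=K+1$. Then $A(t)=0$ for all $t\le K$, and the result follows.

For Theorem \ref{T:f}, note that a rate function is continuous. For integers $a\ge1$ let
\[
\tau_a:=\inf\{t\ge1:f(t)\ge a\}\in[1,\infty].
\]
If $\tau_a<\infty$, then $f(\tau_a)=a$, so $\tau_a/a=\tau_a/f(\tau_a)$. Hence $\tau_a/a$ is nondecreasing in $a$, and is at least $1$. We apply Theorem \ref{T:A} with $N=\max(D,K)$ and
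\[
k_a:=\min\bigl(\lceil\tau_a/a\rceil,\,K+1\bigr).
\]
These integers are nondecreasing, and $c_N\ge N\ge K$. Fix $t$ with $1\le t\le K$.

First let $a:=\lfloor f(t)/2\rfloor$, and suppose that $a\ge1$. Since $f(t)\le t$, we have $t\ge2$ and $a\le N$. Also $f(t/2)\ge f(t)/2\ge a$, so $\tau_a\le t/2$ and
\[
c_a\le ak_a\le2\tau_a\le t.
\]
Thus $A(t)\ge\lfloor f(t)/2\rfloor$, which is trivial if $a=0$. In both cases $\max(1,A(t))\ge f(t)/4$.

Next let $a:=\lfloor f(t)\rfloor+1$, so that $\tau_a>t$. If $2a\le N$, then
\[
c_{2a}\ge ak_a\ge\min(\tau_a,K+1)>t.
\]
Thus $A(t)<2a$, which is trivial if $2a>N$. In both cases $A(t)+1\le2f(t)+2\le4f(t)$. Theorem \ref{T:f} now follows from \eqref{main}. \qed

\section{Cayley graphs: Proof of Theorem \ref{T:Cay}}\label{S:Cay}

Let $G$ be the graph of Section \ref{S:general}, constructed with a horizon $K$ and with an error probability $\delta$ in place of $\eps$. Both will be chosen below. Let
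\[
B:=\Sym(L_0)\times\dots\times\Sym(L_m)
\]
be the stabilizer of $\lambda$. Divide each $L_i$ into sets $L_{ij}$ of sizes $Q(i,j)$. Let $s$ be an involution that exchanges $L_{ij}$ with $L_{ji}$ for $i\ne j$, and fixes each $L_{ii}$ pointwise. Put
\[
S:=(B\setminus\{1\})\cup\{s\},\qquad d:=|S|=|B|.
\]
We consider the Cayley graph $H$ of $\Sym(\Omega)$ in which $g$ is joined to $\xi g$ for each $\xi\in S$, and write $\|g\|$ for the word length.

The vertex $\lambda\circ s$ is a neighbour of $\lambda$ in $G$, and $B$ is transitive on the neighbours of $\lambda$. So if $\beta$ is uniform on $B$, then $\lambda\circ s\beta g$ is a uniformly random neighbour of $\lambda\circ g$. Moreover, $\lambda\circ g'=\lambda\circ g$ exactly when $g'\in Bg$, and the two vertices are adjacent exactly when $g'\in BsBg$. It follows that $S$ generates $\Sym(\Omega)$ and that
\begin{equation}\label{word}
|g|\le\|g\|\le2|g|+1.
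\end{equation}
In particular, $N\le\diam H\le49N$.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $B\cup\{s\}$. Deleting the letters equal to $1$ leaves the increments of a simple random walk $(X_t)$ on $H$, which we start at $1$. Let $J_t$ be the number of letters $s$ among its first $t$ increments. Thus $J_t$ is binomial with parameters $t$ and $1/d$, and $\|X_t\|\le2J_t+1$.

Let $\beta_j$ be the product, from right to left, of the letters after the $(j-1)$st and before the $j$th occurrence of $s$. The $\beta_j$ are independent. Each of them is an empty product with probability $1/(d+1)$, and otherwise is uniform on $B$. Since
\[
X_t\in B\,s\beta_{J_t}\cdots s\beta_1,
\]
we can couple $(X_t)$ with a simple random walk $(Y_j)$ on $G$, started at $\lambda$, so that
\begin{equation}\label{couple}
\lambda\circ X_t=Y_{J_t}\qquad\text{whenever }J_t\le K,
\end{equation}
except with probability at most $K/(d+1)$. This is at most $\delta$, because $d\ge n_0=2^KR$ and $R\ge1/\delta$.

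Now take $K:=\lceil T/\delta\rceil$. By Markov's inequality, $\P(J_{Td}>K)\le\delta$. Let $\mathcal G$ be the event that $J_{Td}\le K$, that \eqref{couple} holds, and that $(Y_j)$ satisfies the conclusions of Theorem \ref{T:A}. Then $\P(\mathcal G)\ge1-3\delta$.

For (i), use the parameters of Theorem \ref{T:flat}, with $\delta=\min(\eps,1)/3$. On $\mathcal G$, \eqref{word} gives $\|X_t\|\le2\cdot12+1$ for all $t\le Td$.

For (ii), use the parameters of Theorem \ref{T:f}, with $\delta=1/(48T^2)$. Fix $t$ with $u:=t/d\in[1,T]$, and write $J:=J_t$. Thus $\E J=u$ and $\E J^2\le u^2+u$. On $\mathcal G$,
\[
\|X_t\|\le769f\bigl(\max(J,1)\bigr)\le769f(u)(1+J/u).
\]
On the complement we use $\|X_t\|\le2J+1$, the bound $\E(2J+1)^2\le13T^2$ and the Cauchy--Schwarz inequality. This gives
\[
\E\|X_t\|\le1538f(u)+\sqrt{13T^2\cdot3\delta}\le1600f(u).
\]
By the Paley--Zygmund inequality, $\P(J>u/2)\ge\frac14u^2/(u^2+u)\ge\frac18$. Hence $\mathcal G\cap\{J>u/2\}$ has probability at least $\frac1{16}$. On this event $J\ge1$ and $\|X_t\|\ge f(J)/4\ge f(u)/8$. Therefore $\E\|X_t\|\ge f(u)/128$. \qed

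\begin{proof}[Proof of Corollary \ref{C:no}]
Given $\eps_0$, choose $T>626/\eps_0$, and then $D$ so large that $\varphi\ge T$ on $[D,\infty)$. Apply Theorem \ref{T:Cay}(i) with $\eps=(49D)^{-2}$. At time $t=Td$ we have
\[
\E\dist(X_0,X_t)^2\le25^2+1<\eps_0t/d,
\]
which proves (i).

For (ii), take $D=26$ and $\eps=1/2$ in Theorem \ref{T:Cay}(i). The expected exit time is at least $Td/2$, where $T$ is arbitrary, while the diameter takes only finitely many values.
\end{proof}

\section{The degree of the examples}\label{S:degree}

Unbounded degree is necessary in Theorems \ref{T:flat} and \ref{T:Cay}(i). Indeed, suppose that the diameter exceeds $2r$. From any point of a ball of radius $r$, the walk leaves the ball within $2r+1$ steps with probability at least $d^{-2r-1}$, by following a fixed geodesic.

In the other direction, fix $D$ and $\eps$ in Theorem \ref{T:Cay}(i), and let $T\to\infty$. In the construction, $K=O(T)$, $R=O(T^2)$ and $k_a=K+1\le2^K$. Thus $Rk_a\le n_0$, and \eqref{n} gives $n_{c_a}\le n_{c_{a-1}}^{2K+3}$. Hence
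\[
\log n_m\le(2K+3)^D\log n_0=O(T^{D+1}).
\]
Since $d\le(2n_m)!$, also $\log\log d=O(T^{D+1})$. So there are Cayley graphs with diameter between $D$ and $49D$, and with arbitrarily large degree $d$, on which the walk remains within distance $25$ of its starting point for
\[
c\,d\,(\log\log d)^{1/(D+1)}
\]
steps with probability at least $1-\eps$, where $c=c(D,\eps)>0$.

\end{document}
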